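\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\udcob}{\underline{\mathrm{DCob}}}

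\title[Abelian realizations without finiteness conditions]{Abelian realizations of two-dimensional topological theories without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khovanov, Ostrik and Kononov classified the evaluations of closed surfaces that are realized in abelian tensor categories with objects of finite length. We remove the finiteness assumption and give the classification over every algebraically closed field. All evaluations are realized over $\C$, while no new ones appear over $\overline{\Q}$. The reason for the latter is that every endomorphism in a symmetric tensor category over $\overline{\Q}$ is algebraic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be a field of characteristic $p\ge 0$. Following Deligne~\cite{D1}, by a \emph{tensor category over $\kk$} we mean an essentially small $\kk$-linear abelian rigid symmetric monoidal category $\cC$ with $\End(\one)=\kk$. Its objects may have infinite length and its hom spaces may be infinite-dimensional.

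An oriented two-dimensional topological field theory with values in $\cC$ is the same as a commutative Frobenius algebra $A\in\cC$. Denote its unit by $\iota$, its counit by $\epsilon$, and its handle endomorphism by $x=m\Delta$. The closed connected surface of genus $n$ evaluates to
\[
\alpha_n=\epsilon\, x^n\,\iota\in\kk, \qquad\text{and}\qquad \alpha_{n+1}=\tr(x^n), \quad n\ge 0 .
\]
We call $A$ an \emph{abelian realization over $\kk$} of the sequence $\alpha=(\alpha_0,\alpha_1,\dots)$.

Khovanov, Ostrik and Kononov~\cite{KOK} reserve this term for categories with finite-dimensional hom spaces and objects of finite length. Their main theorem~\cite[Theorem 3.7]{KOK} says that a realization of that kind exists if and only if the series $Z(T)=\sum_n\alpha_nT^n$ is a reduced fraction $P/Q$ with $Q$ separable and $\deg P\le \deg Q+1$ and, when $p>0$, the residues of $Z(T)\,dT/T^2$ lie in $\F_p$. By partial fractions, this is the following condition, in which $0^0=1$.
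\begin{itemize}
\item[(R)] There are finitely many $\gamma_i,d_i\in\overline{\kk}$, with $d_i\in\F_p$ if $p>0$, such that $\alpha_{n+1}=\sum_i d_i\gamma_i^{\,n}$ for all $n\ge 0$.
\end{itemize}
When (R) holds, the category $\udcob_{\alpha}$ introduced by Khovanov and Sazdanovic~\cite{KS} is semisimple and realizes $\alpha$ over $\kk$ itself~\cite[Theorem 3.2]{KOK}. In particular, enlarging the field makes no difference in their setting.

Later work retains a finiteness assumption. Meir~\cite{M} studies the realization problem for general algebraic structures in characteristic zero, with finite-dimensional hom spaces. Flake, Laugwitz and Posur~\cite[Proposition 3.16]{FLP} give a realization criterion for a wider family of cobordism categories. They do not require tensor categories to have finite length, but they impose a polynomial relation on the handle.

Here we impose no condition on the category or on the handle. Let $\kk_\alpha\subset\kk$ be the subfield generated by all the $\alpha_n$, and consider the condition
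\begin{itemize}
\item[(F)] Either $p=0$, or $\alpha_{pn+1}=\alpha_{n+1}^{\,p}$ for all $n\ge 0$.
\end{itemize}

\begin{theorem}\label{thm_main}
Let $\alpha$ be any sequence of elements of $\kk$.
\begin{enumerate}
\item It has an abelian realization over some field extension of $\kk$ if and only if {\rm (F)} holds.
\item Let $\kk$ be algebraically closed, or of finite transcendence degree over its prime field. Then $\alpha$ has an abelian realization over $\kk$ if and only if {\rm (F)} and at least one of the following hold:
\begin{enumerate}
\item $\alpha$ satisfies {\rm (R)};
\item $\kk$ has infinite transcendence degree over $\kk_\alpha$;
\item $\kk_\alpha$ is finite and $\kk$ is algebraic over it.
\end{enumerate}
\item If $\kk\subset\R$, then $\alpha$ has an abelian realization over $\kk$ if and only if {\rm (R)} holds.
\end{enumerate}
In each case the realization can be chosen in a category where all short exact sequences split.
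\end{theorem}

The table lists some special cases.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Field $\kk$ & Sequences realized over $\kk$\\
\hline
$\C$ & all sequences\\
\hline
number fields, $\overline{\Q}$, $\R$, $\F_q(t)$ & those satisfying (R)\\
\hline
$\F_q$; uncountable algebraically closed, $p>0$ & those satisfying (F)\\
\hline
$\overline{\F}_p$ & those satisfying (F), with finitely many values\\
\hline
\end{tabular}
\end{center}

The existence statements follow from the theorem of~\cite{KOK} by compactness. This is a version of the ultraproduct construction of tensor categories used by Deligne and Harman, see~\cite{H}. The main work is to prove necessity in (2) and (3). It rests on the next result, which concerns arbitrary tensor categories.

\begin{theorem}\label{thm_trans}
Let $\cC$ be a tensor category over $\kk$ in which some endomorphism is transcendental over $\kk$.
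\begin{enumerate}
\item Let $w:\one\to W$, $U:W\to W$ and $\ell:W\to\one$ be morphisms in $\cC$. Let $\kk_0$ be the subfield generated by the scalars $\ell\, U^n w$, $n\ge 0$, and finitely many further elements of $\kk$. If $\kk_0$ is infinite, then $\kk$ has infinite transcendence degree over $\kk_0$.
\item The field $\kk$ does not embed in $\R$.
\end{enumerate}
\end{theorem}

Thus all endomorphisms in a tensor category over a number field, $\overline{\Q}$, $\R$ or $\F_q(t)$ are algebraic. The idea of the proof is that a transcendental endomorphism lets one construct, by linear algebra in $\cC$, an \'etale algebra that behaves like the algebra of functions on a nonstandard interval $\{0,1,\dots,N\}$. Evaluation at its nonstandard points produces transcendental scalars.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec_etale} collects properties of traces and \'etale algebras, and constructs \'etale quotients of arbitrary algebras.
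\item Section~\ref{sec_trans} proves Theorem~\ref{thm_trans}.
\begin{itemize}
\item In Section~\ref{subsec_flag} a transcendental endomorphism is turned into an \'etale algebra with a successor map.
\item Sections~\ref{subsec_order} and~\ref{subsec_rec} establish induction and recursion for this map.
\item Section~\ref{subsec_scalars} draws the consequences for $\kk$.
\end{itemize}
\item Section~\ref{sec_real} proves Theorem~\ref{thm_main} and gives examples.
\end{itemize}

\section{Properties of traces and \'etale algebras}\label{sec_etale}

\subsection{Traces}

Let $\cC$ be a tensor category over $\kk$. Its tensor product is exact and $\one$ is simple~\cite[Propositions 1.16, 1.17]{DM}. A \emph{section} of $V$ is an element of $\Gamma(V)=\Hom(\one,V)$. Any $n$ linearly independent sections span a subobject $\one^{\oplus n}$. For $V'\subset V$ put $V'^{\perp}=(V/V')^*\subset V^*$. The algebra $\uEnd(V)=V\otimes V^*$ carries the trace morphism $\tr:\uEnd(V)\to\one$.

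We write morphisms by multilinear formulas in variables ranging over objects. Such a formula denotes a morphism out of the tensor product of these objects. Saying that its value lies in a subobject means that the morphism factors through that subobject. A subobject described by linear conditions is the corresponding kernel.

The following facts are standard, see~\cite[Section 3]{D2} and~\cite[Lemma 2.2]{EHO}. We recall the proofs to show that no finiteness is involved.

\begin{lemma}\label{lem_trace}
\begin{enumerate}
\item Let $V=V^0\supset V^1\supset\dots\supset V^r=0$, and let $I\subset\uEnd(V)$ be a subobject with $IV^i\subset V^{i+1}$. Then $\tr$ vanishes on $I$. In particular, nilpotent endomorphisms have trace zero.
\item If $p>0$, then $\tr(f^p)=\tr(f)^p$ for every endomorphism $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer of $V^1$ in $\uEnd(V)$ is $V^1\otimes V^*+V\otimes (V^1)^\perp$. On each of the two summands we have $\tr_V=\tr_{V^1}+\tr_{V/V^1}$. Now use induction on $r$.

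(2) Let $\sigma$ be the cyclic permutation of $p$ tensor factors. The endomorphism $(1-\sigma)f^{\otimes p}$ is nilpotent, and its trace is $\tr(f)^p-\tr(f^p)$.
\end{proof}

\subsection{\'Etale quotients}

A commutative algebra $A\in\cC$ is \emph{\'etale} if it has a separability idempotent, that is, a section $e$ of $A\otimes A$ with $(a\otimes 1)e=(1\otimes a)e$ and $m(e)=1$.

Let $B\in\cC$ be any algebra. Call a homomorphism $\chi:B\to\one$ \emph{isolated} if there is $\delta\in\Gamma(B)$ with $\chi(\delta)=1$ and $\delta b=b\delta=\chi(b)\delta$. Equivalently, $\chi$ is the projection onto a direct factor $\one$ of $B$.

\begin{proposition}\label{prop_quotient}
Every algebra $B\in\cC$ has an \'etale quotient through which all its isolated homomorphisms factor.
\end{proposition}

\begin{proof}
First divide $B$ by the ideal generated by commutators. Then divide by the kernel of the symmetric form $(a,b)\mapsto\tr(L_{ab})$, where $L_a$ is multiplication by $a$. A direct factor $\one$ survives both steps, and the result is a commutative Frobenius algebra $A$.

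Let $\epsilon$ be its counit and let $h=m\Delta\iota\in\Gamma(A)$, so that $\epsilon(ha)=\tr_A(L_a)$. If $I\subset A$ is a nilpotent ideal, Lemma~\ref{lem_trace}(1) for the filtration by powers of $I$ gives $\epsilon(hI)=0$. Since $hI$ is an ideal and the Frobenius form is nondegenerate, $hI=0$. Apply this to $I=h\cdot\ker h^3$, whose cube is zero. We get $\ker h^3=\ker h^2$. Multiplication by $h$ is self-adjoint, so also $\im h^3=\im h^2$. Therefore
\[
A=\ker h^2\times \im h^2
\]
as algebras, and $h$ is invertible in the second factor. That factor is \'etale, with separability idempotent $\Delta(h^{-1})$. It contains every direct factor $\one$ of $A$, because the handle of a Frobenius algebra $\one$ is a nonzero scalar.
\end{proof}

\subsection{\'Etale algebras as sets}

It is known that \'etale algebras behave like algebras of functions on sets, see Carboni~\cite{C} and, for tensor categories of finite length, Harman and Snowden~\cite{HS}. We use this language.

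A \emph{set $X$ in $\cC$} is an \'etale algebra $\cO(X)$. It is \emph{empty} if $\cO(X)=0$. A \emph{function} on $X$ is a section of $\cO(X)$. Maps of sets are algebra homomorphisms in the opposite direction, and $\cO(X\times Y)=\cO(X)\otimes\cO(Y)$. A \emph{subset} $S\subset X$ is given by an idempotent function $1_S$, with $\cO(S)=1_S\cO(X)$. Subsets form a Boolean algebra. The separability idempotent defines the diagonal of $X\times X$ and is written $[a=b]$. A \emph{point} of $X$ is a homomorphism $\cO(X)\to\one$. A nonempty set need not have a point.

\begin{lemma}\label{lem_sets}
Let $X$ be a set in $\cC$.
\begin{enumerate}
\item The $\cO(X)$-modules form an abelian rigid symmetric monoidal category, and every ideal of $\cO(X)$ is generated by an idempotent function.
\item A map $q:S\to X$ has an image, the subset with algebra $\cO(X)/\ker q^*$. A point lies in the image if and only if its fiber is nonempty. If the diagonal of $S\times_XS$ is the whole set, then $q$ is an isomorphism onto its image.
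\item Write $\sum_a g(a)=\tr(L_g)$. Then $\sum_b[a=b]\,g(b)=g(a)$. In particular, the pairing $\sum_a g(a)g'(a)$ identifies $\cO(X)$ with its dual.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=\cO(X)$.

(1) By separability, each $A$-module $M$ is a direct summand of $A\otimes M$, so it has a dual. A subobject of the unit in an abelian rigid symmetric monoidal category is a direct summand~\cite[Proposition 1.17]{DM}.

(2) The image exists by (1). Also by (1), a point $a$ is a subset, with an idempotent $\delta_a$. It lies in the image exactly when $q^*\delta_a\ne0$. For the last claim we may assume $A\subset A'=\cO(S)$. The hypothesis says $A'\otimes_AA'=A'$, so $(A'/A)\otimes_AA'=0$. Since $\otimes_A$ is exact, this object contains $A'/A$.

(3) The idempotent $[a=b]$ acts on the free $A$-module $A\otimes A$ with image $A$. Its trace over $A$ is therefore $\sum_b[a=b]=1$. Now use $[a=b]\,g(b)=[a=b]\,g(a)$.
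\end{proof}

By (1), every subobject $K\subset\cO(X)\otimes W$ has a \emph{support}, the smallest subset $S$ with $K\subset\cO(S)\otimes W$. It is given by the ideal generated by the image of $K\otimes W^*\to\cO(X)$. We call its complement the \emph{zero set} of $K$. Both are compatible with pullback along maps of sets.

\section{Transcendental endomorphisms}\label{sec_trans}

Throughout this section $\cC$ has an endomorphism that is transcendental over $\kk$. Let $V$ be the internal endomorphism algebra of its source, $f:V\to V$ left multiplication by the endomorphism, and $v\in\Gamma(V)$ the identity. The sections $v_n=f^nv$ are linearly independent. Let $V_n\subset V$ be the span of $v_0,\dots,v_n$, and put $V_{-1}=0$. Note that
\begin{equation}\label{eq_epi}
V_{n-1}^\perp\longrightarrow\one,\qquad \xi\longmapsto\xi(v_n),
\end{equation}
is an epimorphism. We write $\N=\{0,1,2,\dots\}$.

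\subsection{Triangular operators}\label{subsec_flag}

Infinite intersections need not exist in $\cC$, so we cannot form the stabilizer of the flag $(V_n)$. A substitute can be defined by finitely many equations on $V\otimes V$.

\begin{lemma}\label{lem_flag}
There is a subalgebra $\fb\subset\uEnd(V)$ which, for every $n\in\N$, preserves $V_n$ and contains $v_n\otimes V_{n-1}^\perp$.
\end{lemma}

\begin{proof}
Put $N_n=V_n\otimes V+V\otimes V_n$, which is the kernel of $V\otimes V\to (V/V_n)^{\otimes2}$. Let $\pi$ be the quotient map of $V\otimes V$ by $N_0$, and put $f_1=f\otimes1$, $f_2=1\otimes f$. Let $\fa$ be the subalgebra of $\uEnd(V\otimes V)\times\uEnd((V\otimes V)/N_0)$ of pairs $(\Phi,\Psi)$ such that
\[
\pi f_1\Phi=\Psi\pi f_1,\qquad \pi f_2\Phi=\Psi\pi f_2,\qquad \Phi(V\otimes v)\subset V\otimes v .
\]
Let $\phi\in\uEnd(V)$ be the restriction of $\Phi$ to $V\otimes v$, and let $\fb$ be the image of $\fa$ under the homomorphism $(\Phi,\Psi)\mapsto\phi$.

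Fix $n$ and put $e_i=v_i\otimes v_{n-i}$ for $0\le i\le n$. Then
\begin{equation}\label{eq_chain}
\pi f_2e_0=0,\qquad f_1e_i=f_2e_{i+1}\quad(0\le i<n),\qquad \pi f_1e_n=0 .
\end{equation}
For $(\Phi,\Psi)\in\fa$, the values $t_i=\Phi e_i$ therefore satisfy $f_2t_0\in N_0$ and $f_2t_{i+1}-f_1t_i\in N_0$. Both $f_1N_i$ and $f_2^{\,i+1}N_0$ lie in $N_{i+1}$, so induction gives $f_2^{\,i+1}t_i\in N_i$. For $i=n$ this says
\[
\phi(v_n)\otimes v_{n+1}\in N_n .
\]
The section $v_{n+1}$ defines a monomorphism $\one\to V/V_n$. Hence $\phi(v_n)\in V_n$. As $n$ is arbitrary, $\fb$ preserves the flag.

For the second claim, let $\xi,\eta\in V_{n-1}^\perp$ and define functionals on $V\otimes V$ by
\[
r_i=\xi f^{\,n-i}\otimes\eta f^{\,i}\quad(0\le i\le n),\qquad
s_i=\xi f^{\,n-1-i}\otimes\eta f^{\,i}\quad(0\le i<n).
\]
Each $s_i$ vanishes on $N_0$, and $s_if_1=r_i$, $s_if_2=r_{i+1}$. By \eqref{eq_chain}, the operators
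\[
\Phi=\sum_{i=0}^n e_i\otimes r_i,\qquad \Psi=\sum_{i=0}^{n-1}(\pi f_1e_i)\otimes s_i
\]
satisfy the two equations defining $\fa$. For $i<n$ the functional $r_i$ vanishes on $V\otimes v$. So $\Phi$ preserves $V\otimes v$ and restricts to $\phi=\eta(v_n)\,v_n\otimes\xi$. We have constructed a morphism $V_{n-1}^\perp\otimes V_{n-1}^\perp\to\fb$. By \eqref{eq_epi}, its image is $v_n\otimes V_{n-1}^\perp$.
\end{proof}

Passing from triangular operators to their diagonals gives a set with a successor map.

\begin{proposition}\label{prop_succ}
There are a set $Y$ in $\cC$, an isomorphism $s:Y^-\to Y^+$ between two of its subsets, and a point $0$ of $Y\setminus Y^+$, such that $s^n(0)$ is defined for every $n\in\N$.
\end{proposition}

\begin{proof}
Let $\chi_n:\fb\to\one$ be the homomorphism given by the action on $V_n/V_{n-1}$. Let $\overline{\fb}\subset\fb^*$ be the quotient algebra of $\fb$ by the kernel of the form $\tr_V(\phi\psi)$. For $\xi\in V_{n-1}^\perp$ and $\phi\in\fb$,
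\[
\tr_V\big((v_n\otimes\xi)\,\phi\big)=\xi(v_n)\,\chi_n(\phi).
\]
So the morphism $V_{n-1}^\perp\to\overline{\fb}$, $\xi\mapsto v_n\otimes\xi$, factors through \eqref{eq_epi}. This gives a section $\delta_n$ of $\overline{\fb}$ with $\tr_V(\delta_n\phi)=\chi_n(\phi)$. In particular, $\chi_n$ factors through $\overline{\fb}$. The action of $v_n\otimes\xi$ on the flag shows that $\chi_n(\delta_n)=1$ and $\chi_m(\delta_n)=0$ for $m\neq n$. Since $\chi_n$ is multiplicative and the form on $\overline{\fb}$ is nondegenerate, $\delta_n\phi=\phi\delta_n=\chi_n(\phi)\delta_n$. Thus each $\chi_n$ is isolated.

Let $\cO(Y)$ be the quotient of $\overline{\fb}$ given by Proposition~\ref{prop_quotient}. The $\chi_n$ are distinct points of $Y$, with idempotents $\delta_n$. We denote them simply by $n$.

Let $\Sigma\subset\fb\oplus\fb$ be the subobject of pairs $(\phi,\psi)$ with $\psi f=f\phi$. Let $G\subset Y\times Y$ be the zero set of the image of
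\[
\Sigma\longrightarrow\cO(Y\times Y),\qquad(\phi,\psi)\longmapsto\phi\otimes1-1\otimes\psi .
\]
Applying $\psi f=f\phi$ to $v_n$ gives $\chi_{n+1}(\psi)=\chi_n(\phi)$. So $G$ contains the point $(n,n+1)$. On the other hand, $\Sigma$ contains $(v_n\otimes\xi f,\ v_{n+1}\otimes\xi)$ for $\xi\in V_n^\perp$. So $\delta_n\otimes1=1\otimes\delta_{n+1}$ on $G$. Hence the point $(n,n+1)$ is the entire fiber of the first projection $G\to Y$ over $n$, and of the second projection over $n+1$.

For each of the two projections, remove from $G$ the image of the complement of the diagonal in $G\times_YG$. Remove also the part of $G$ lying in $Y\times\{0\}$. The remaining subset still contains all the points $(n,n+1)$. By Lemma~\ref{lem_sets}(2), the two projections map it isomorphically onto subsets $Y^-$ and $Y^+$. It is the graph of the required $s$.
\end{proof}

\subsection{The least element principle}\label{subsec_order}

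For a subset $I\subset Y$ containing $0$, let $I^-=I\cap s^{-1}(I)$ and define
\[
D_I:\cO(I)\longrightarrow\cO(I^-),\qquad (D_Ig)(a)=g(sa)-g(a).
\]
Call $I$ \emph{connected} if $\ker D_I$ is the subobject $\one$ of constants.

\begin{lemma}\label{lem_comp}
Every subset $I\subset Y$ containing $0$ has a connected subset $J$, containing $0$, with $D_I1_J=0$.
\end{lemma}

We refer to $J$ as the \emph{component} of $I$.

\begin{proof}
Let $K\subset\ker D_I$ be the kernel of evaluation at $0$, and let $J$ be the zero set of $K$. It contains $0$. The pullbacks along the inclusion $I^-\to I$ and along $s:I^-\to I$ agree on $K$. So the two preimages of $J$ coincide, that is, $D_I1_J=0$. Consequently $D_I=D_J\oplus D_{I\setminus J}$, with $D_{I\setminus J}$ defined by the same formula. As $K\cap\cO(J)=0$, evaluation at $0$ is injective on $\ker D_J$. Thus $J$ is connected.
\end{proof}

\begin{lemma}\label{lem_line}
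Let $J$ be connected.
\begin{enumerate}
\item The morphism $g\mapsto(D_Jg,\,g(0))$ is an isomorphism $\cO(J)\to\cO(J^-)\oplus\one$.
\item Let $\theta$ be the unique function on $J\times J$ with
\begin{equation}\label{eq_theta}
\theta(0,b)=0,\qquad\theta(sa,b)-\theta(a,b)=[a=b]\quad(a\in J^-).
\end{equation}
Then
\begin{gather}
\theta(a,0)=1-[a=0],\qquad \theta(a,sb)-\theta(a,b)=-[a=sb]\quad(b\in J^-),\label{eq_second}\\
\theta(a,b)+\theta(b,a)+[a=b]=1.\label{eq_tri}
\end{gather}
\item The set $J\setminus J^-$ is a single point $e_J$, and $\theta(a,e_J)=0$. The set $J\setminus s(J^-)$ is the single point $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that $D_J$ is an epimorphism, or that its transpose is a monomorphism. Extend $g\in\cO(J^-)$ by zero to $J$. The transpose sends $g$ to $g(s^{-1}a)-g(a)$, where the first term is zero outside $s(J^-)$. Let $g$ range over its kernel. Restriction to $s(J^-)$ gives $D_Jg=0$, and evaluation at $0$ gives $g(0)=0$. So the kernel is zero.

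(2) The isomorphism in (1) can be tensored with any object. So $\theta$ exists and is unique, and two functions of $(a,b)$ agree if they agree at $a=0$ and have the same difference $D_J$ in the variable $a$. All three identities are checked in this way, using that $s$ is an isomorphism and $0\notin Y^+$.

In each identity of \eqref{eq_second}, both sides vanish at $a=0$. In the first, both sides have difference $[a=0]$. In the second, both have difference $[a=sb]-[a=b]$. By \eqref{eq_second}, the left side of \eqref{eq_tri} equals $1$ at $a=0$ and has difference
\[
[a=b]-[b=sa]+[sa=b]-[a=b]=0 .
\]

(3) Put $E=J\setminus J^-$. Taking categorical dimensions in (1) gives $\dim\cO(E)=1$, so $E$ is nonempty. On $J\times E$ the equations \eqref{eq_theta} are homogeneous, so $\theta=0$ there. By \eqref{eq_tri}, $[a=b]=1$ on $E\times E$. Lemma~\ref{lem_sets}(2) shows that $E$ is a point.

For $a$ in $J\setminus s(J^-)$, the function $\theta(a,b)$ does not depend on $b$, by \eqref{eq_second}. So $1-[a=0]=\theta(a,0)=\theta(a,e_J)=0$ on this set.
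\end{proof}

From now on $X$ is the component of $Y$, and $\theta$ is the corresponding function. Let $|X|$ be the ordinary set of points of $X$. It contains $\N$, since $D_Y1_X=0$. For $a,b\in|X|$ write $b<a$ if $\theta(a,b)=1$. Call a subset of $|X|^n$ \emph{definable} if it is the set of points of a subset of $X^n$.

\begin{proposition}\label{prop_order}
\begin{enumerate}
\item Subsets of $X^n$ are determined by their points. Definable sets are closed under Boolean operations, products and projections. They include the relation $<$ and the vanishing loci of all functions on $X^n$.
\item The relation $<$ is a linear order on $|X|$ with initial segment $\N$, and $sa$ is the immediate successor of $a$. Every point other than $0$ is a successor.
\item Every nonempty definable subset of $|X|$ has a least and a greatest element.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that every nonempty subset $S\subset X$ has a point $a$ such that $\theta(a,\cdot)$ is an idempotent vanishing on $S$.

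If $0\in S$, take $a=0$. Otherwise let $J$ be the component of $X\setminus S$, and put $e=e_J$. By Lemma~\ref{lem_line}(3),
\begin{equation}\label{eq_J}
1_J(sb)-1_J(b)=-[b=e]\qquad(b\in X^-).
\end{equation}
If $e\notin X^-$, then $1_J$ is constant and $J=X$, which is impossible. So $a=se$ is a point of $X\setminus J$. It cannot lie in $X\setminus S$, because $e\in J$ and $D_{X\setminus S}1_J=0$. Thus $a\in S$. Comparing \eqref{eq_J} with \eqref{eq_second} gives $\theta(a,\cdot)=1_J$, which proves the claim.

By induction on $n$ and Lemma~\ref{lem_sets}(2), every nonempty subset of $X^n$ has a point. Indeed, choose a point of its image in the first factor, and then a point of the fiber. So subsets are determined by their points, and images under projections are computed on points. The relation $<$ is the vanishing locus of $\theta-1$. This proves (1).

The claim for $S=\{a\}$ shows that $\theta$ takes values in $\{0,1\}$ and that $\theta(a,a)=0$. By \eqref{eq_tri}, exactly one of $a<b$, $a=b$, $b<a$ holds. The claim now says that every nonempty definable set has a least element. Applied to three-element sets, this gives transitivity. By \eqref{eq_theta}, $b<sa$ if and only if $b\le a$. Together with Lemma~\ref{lem_line}(3), this proves (2).

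Finally, let $S$ be nonempty and definable. Its upper bounds form a definable set containing $e_X$. The least upper bound lies in $S$, since otherwise its predecessor would also be an upper bound.
\end{proof}

\subsection{Linear recursion}\label{subsec_rec}

A section $H$ of $\cO(X)\otimes W$ has a value $H(a)\in\Gamma(W)$ at each point $a\in|X|$.

\begin{lemma}\label{lem_rec}
Let $U_1,\dots,U_r$ be endomorphisms of an object $W$, and let $w\in\Gamma(W)$. There is a section $H$ of $\cO(X)\otimes W$ with
\[
H(0)=w,\qquad H(rn+j)=U_jH(n)\qquad(n\in\N,\ 1\le j\le r).
\]
Thus $\{H(n):n\in\N\}$ is the orbit of $w$ under the monoid generated by the $U_j$.
\end{lemma}

\begin{proof}
Let $M$ be a section of $\cO(X\times X)\otimes\uEnd(W)$ supported on $\{(a,b):b<a\}$. It acts on $\cO(X)\otimes W$ by $(MH)(a)=\sum_bM(a,b)H(b)$. We claim that $1-M$ is invertible.

Suppose its kernel $K$ is nonzero, and let $a$ be the least point of the support of $K$. Then $MK$ is supported on the points greater than $a$. This contradicts $MK=K$. The same argument with greatest points shows that the transpose of $1-M$ is a monomorphism. So $1-M$ is an isomorphism. We will take $H=(1-M)^{-1}(\delta_0\otimes w)$ for a suitable $M$.

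For $r=1$, use $M(a,b)=[a=sb]\,U_1$, where $[a=sb]$ is extended by zero outside $X\times X^-$.

For general $r$, let $s_*$ be the endomorphism of $\cO(X)$ with kernel function $[a=sb]$. It sends $\delta_n$ to $\delta_{n+1}$. Apply the case already proved to the object $\cO(X)$, the endomorphism $s_*^{\,r}$ and the section $\delta_j$. This gives functions $\rho_j$ on $X\times X$ with $\rho_j(\cdot,n)=\delta_{rn+j}$ for $n\in\N$. Now use
\[
M(a,b)=\theta(a,b)\sum_{j=1}^r\rho_j(a,b)\,U_j .
\]
For $a\in\N$ we have $\theta(a,\cdot)=\delta_0+\dots+\delta_{a-1}$. So the equation $H=\delta_0\otimes w+MH$, evaluated at the points of $\N$, is the required recursion.
\end{proof}

\begin{lemma}\label{lem_ring}
Let $w,U,\ell$ be as in Theorem~\ref{thm_trans}, let $B\in\cC$ be a commutative algebra, and let $g_1,\dots,g_r\in\Gamma(B)$. There is a section $H$ of $\cO(X)\otimes B$ such that $\{H(n):n\in\N\}$ is the subring of $\Gamma(B)$ generated by the $g_i$ and the scalars $\ell\,U^nw$.
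\end{lemma}

\begin{proof}
Consider the object $B^{\oplus3}\oplus(B\otimes W)$ with coordinates $(u,y,t,z)$. Each of the following substitutions changes one coordinate and defines an endomorphism:
\[
y\leftarrow u,\qquad y\leftarrow g_iy,\qquad z\leftarrow y\otimes w,\qquad z\leftarrow Uz,\qquad y\leftarrow\ell z,\qquad t\leftarrow t\pm y .
\]
Start from the section $(1,0,0,0)$. The first five kinds of substitution can make $y$ any monomial in the generators, without changing $t$. The last kind adds this monomial to $t$ or subtracts it. So the $t$-coordinates of the orbit form exactly the stated subring. Apply Lemma~\ref{lem_rec} and project to $t$.
\end{proof}

\subsection{The field of scalars}\label{subsec_scalars}

By Proposition~\ref{prop_order}(3), a definable subset of $|X|$ that contains $\N$ also contains a point greater than all of $\N$. This is the overspill principle of nonstandard arithmetic, see~\cite{K}, and we use it in the usual way.

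\begin{proof}[Proof of Theorem~\ref{thm_trans}]
(1) It suffices to find one element of $\kk$ transcendental over $\kk_0$, since we may then add it to the generators of $\kk_0$ and repeat.

Let $R_0$ be the ring generated by the given generators of $\kk_0$. It is infinite. Lemma~\ref{lem_ring} with $B=\one$ gives a function $g$ on $X$ with $g(\N)=R_0$. The same lemma with $B=\cO(X)$ gives a function $H$ on $X\times X$ with
\[
\{H(n,\cdot):n\in\N\}=R_0[g].
\]
Let $S$ be the set of points $b\in|X|$ with the following property:
\begin{quote}
there is $a\in|X|$ such that, for every $n\le b$, either $H(n,a)\ne0$, or $H(n,a')=0$ for all $a'\in|X|$.
\end{quote}
The set $S$ is definable by Proposition~\ref{prop_order}(1). It contains $\N$, because finitely many nonzero polynomials have finitely many roots, while $g$ takes infinitely many values. By overspill, $S$ contains a point $b$ greater than all of $\N$. Choose a corresponding point $a$.

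Let $P\in R_0[T]$ be nonzero. Then $P(g)=H(n,\cdot)$ for some $n\in\N$, and this function does not vanish at all points. Hence $P(g(a))\ne0$. So $g(a)\in\kk$ is transcendental over $\kk_0$.

(2) Suppose $\kk\subset\R$. By Lemma~\ref{lem_line}(1) there is a function $g$ on $X$ with $g(0)=0$ and $g(sa)=g(a)+1$. Consider the points $b$ such that, for every $a\le b$, the scalar $g(a)$ is a sum of four squares of values of $g$. They form a definable set, which contains $\N$ by Lagrange's four-square theorem. So it contains a point $b\notin\N$. For each $n\in\N$, the point $s^{-n}b$ is defined and is at most $b$. Therefore $g(b)-n\ge0$ for all $n\in\N$, which is impossible in $\R$.
\end{proof}

\section{Abelian realizations}\label{sec_real}

We return to sequences $\alpha$, beginning with necessary conditions. The first lemma is essentially the necessity half of the theorem of~\cite{KOK}.

\begin{lemma}\label{lem_alg}
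Condition {\rm (R)} holds in each of the following cases:
\begin{enumerate}
\item $p>0$, the series $Z(T)$ is rational, and {\rm (F)} holds;
\item $\alpha$ has an abelian realization over $\kk$ whose handle $x$ is algebraic over $\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a linear functional $\tau$ on $\overline{\kk}[t]$ by $\tau(t^n)=\alpha_{n+1}$. Suppose that $\tau$ factors through a finite-dimensional quotient algebra and vanishes on its nilradical. Then $\tau(P)=\sum_id_iP(\gamma_i)$, where the $d_i$ are the values of $\tau$ on the primitive idempotents.

In case (1), $\tau$ factors through a finite-dimensional quotient by rationality. Condition (F) gives $\tau(P^p)=\tau(P)^p$ for all $P$. So $\tau$ vanishes on nilpotents and sends idempotents to $\F_p$.

In case (2), $\tau$ factors through $\overline{\kk}\otimes\kk[x]$, so $Z(T)$ is rational. If $p>0$, then (F) holds by Lemma~\ref{lem_trace}(2), and case (1) applies. If $p=0$, the nilradical of $\overline{\kk}\otimes\kk[x]$ is spanned by nilpotent elements of $\kk[x]$, and these have trace zero.
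\end{proof}

\begin{theorem}\label{thm_nec}
Let $\kk$ be any field, and suppose $\alpha$ has an abelian realization over $\kk$. Then {\rm (F)} holds, and so does one of the conditions {\rm (a), (b), (c)} of Theorem~\ref{thm_main}. If $\kk\subset\R$, then {\rm (a)} holds.
\end{theorem}

\begin{proof}
Condition (F) is Lemma~\ref{lem_trace}(2) applied to $x^n$. Suppose that (a) fails. By Lemma~\ref{lem_alg}, the handle is transcendental. So Theorem~\ref{thm_trans} applies with $(w,U,\ell)=(\iota,x,\epsilon)$. In particular, $\kk$ does not embed in $\R$. If $\kk_\alpha(c)$ is infinite for some $c\in\kk$, then $\kk$ has infinite transcendence degree over this field, and (b) holds. Otherwise (c) holds.
\end{proof}

For sufficiency we approximate $\alpha$ by sequences to which the theorem of~\cite{KOK} applies.

\begin{lemma}\label{lem_approx}
Suppose $\alpha$ satisfies {\rm (F)}. For each $N\ge1$ there is a sequence $\beta$ in $\kk$ that satisfies {\rm (R)} and has $\beta_n=\alpha_n$ for $n\le N$.
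\end{lemma}

\begin{proof}
Put $\beta_0=\alpha_0$. If $p=0$, solve the Vandermonde system $\sum_{i=1}^Nd_i\,i^n=\alpha_{n+1}$, $0\le n<N$, and put $\beta_{n+1}=\sum_id_i\,i^n$ for all $n$.

Let $p>0$. Condition (F) for $n=0$ says that $\alpha_1\in\F_p$. Choose an integer $r\ge N$ with image $\alpha_1$ in $\F_p$. We define $\beta_{n+1}$ as the $n$-th power sum of the roots of a monic polynomial
\[
t^r+c_1t^{r-1}+\dots+c_r\in\kk[t].
\]
Then $\beta$ satisfies (R) and (F), and $\beta_1=\alpha_1$. By Newton's identities, $\beta_{n+1}+nc_n$ depends only on $c_1,\dots,c_{n-1}$, for $1\le n\le r$. Choose the $c_n$ successively. If $p\mid n$, take $c_n=0$. If $p\nmid n$, take $c_n$ so that $\beta_{n+1}=\alpha_{n+1}$. For $n\le r$ divisible by $p$, this equality then follows from (F) for the two sequences.
\end{proof}

\begin{theorem}\label{thm_suff}
Suppose $\alpha$ satisfies {\rm (F)}. Then it has an abelian realization over an extension of $\kk$. It has one over $\kk$ if {\rm (a)} holds, if {\rm (c)} holds, or if {\rm (b)} holds and $\kk$ is algebraically closed. All short exact sequences split in the categories constructed.
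\end{theorem}

\begin{proof}
Case (a) is~\cite[Theorems 3.2 and 3.7]{KOK}.

Consider small abelian rigid symmetric monoidal categories in which every short exact sequence splits. They are the models of a first-order theory in a finite language, with one sort for objects and one for morphisms. Add constants for an object $A$ and its structure maps, and for the elements of $\kk$. Add axioms saying that
\begin{itemize}
\item $A$ is a commutative Frobenius algebra;
\item the ring $\End(\one)$ satisfies every first-order sentence with parameters in $\kk$ that holds in $\kk$;
\item $\epsilon\,x^n\iota=\alpha_n$, one axiom for each $n$.
\end{itemize}
By Lemma~\ref{lem_approx} and case (a), any finite set of these axioms holds in some semisimple category $\udcob_\beta$. The compactness and L\"owenheim--Skolem theorems give a model of all of them, of cardinality at most $\max(|\kk|,\aleph_0)$. It is an abelian realization of $\alpha$ over the field $L=\End(\one)$. This field is an elementary extension of $\kk$, and $|L|=|\kk|$.

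Suppose $\kk$ is algebraically closed and (b) holds. Then $L$ is algebraically closed too. As $\kk_\alpha$ is countable, both $\kk$ and $L$ have transcendence degree $|\kk|$ over it. So there is an isomorphism $L\cong\kk$ fixing $\kk_\alpha$. It turns our category into a tensor category over $\kk$, and does not change the evaluation.

Suppose (c) holds. Apply the construction to the finite field $\kk_\alpha$, which has no proper elementary extension. We obtain a realization in a tensor category $\cC$ over $\kk_\alpha$. Write $\kk$ as the union of an increasing sequence of finite extensions $\kk_i$ of $\kk_\alpha$. The algebra $\kk_i\otimes\one$ is \'etale, so its modules form a tensor category $\cC_i$ over $\kk_i$, by Lemma~\ref{lem_sets}(1). Short exact sequences in $\cC_i$ split, by separability. The extension functors $\cC_i\to\cC_{i+1}$ are faithful, exact and symmetric monoidal. Their colimit is the required tensor category over $\kk$.
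\end{proof}

Condition (F) is unchanged by field extension, and (b) cannot hold when $\kk$ has finite transcendence degree over its prime field. So Theorems~\ref{thm_nec} and~\ref{thm_suff} together prove Theorem~\ref{thm_main}.

\begin{example}
Let $\alpha=(1,2,3,\dots)$, so that $Z(T)=(1-T)^{-2}$. By~\cite[Example 3.5]{KOK}, this sequence has no abelian realization of finite length over any field. It does have an abelian realization over $\C$, but none over $\overline{\Q}$ or $\R$. In each of its realizations the handle is transcendental, so the relation $(x-1)^2=0$ of $\udcob_\alpha$ fails there. In positive characteristic it has no abelian realization, because $\alpha_{p+1}=2$ and $\alpha_2^{\,p}=3$.

More generally, by Lemma~\ref{lem_alg}(1), a rational function in positive characteristic has an abelian realization over some field only if it has one of finite length.
\end{example}

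\begin{example}
Let $p=2$. Put $\alpha_{n+1}=1$ when $n\in\{1,2,4,8,\dots\}$, and let all other terms be zero. Then (F) holds and $Z(T)$ is not rational. The sequence is realized over $\F_2$ and over $\overline{\F}_2$, but not over $\F_2(t)$ or its algebraic closure. So realizability can be lost when the field is enlarged. A tensor category over $\F_2$ that realizes $\alpha$ admits no linear symmetric monoidal functor to any tensor category over $\F_2(t)$.
\end{example}

\begin{remark}
The case of $\R$ shows that (b) is not sufficient over arbitrary fields. Apart from subfields of $\R$, we do not have a complete criterion for realizability over $\kk$ itself when (b) holds and $\kk$ is not algebraically closed.
\end{remark}

\end{document}
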